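\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Attn}{\mathsf{Attn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Streaming Attention\\ at Every Temperature, Dimension and Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
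\maketitle

\begin{abstract}
An attention head that keeps its whole key-value cache uses memory linear in the context length. Chen, Feng, Indyk, Kapralov, Kochetkova and Prokhorov recently determined how far this can be reduced in two ranges of parameters, up to $o(1)$ terms in the exponent.

We determine it for every context length $n$, dimension $d$, key and query radius $r$, and precision $\eps$. The space complexity of streaming attention, and of estimating its normalizing constant, is $\min\{n,S(d,r,\eps)\}$ for an explicit function $S$, up to a factor polynomial in $d$ and $\log(n(2+r)/\eps)$. Our algorithm is deterministic and answers all queries at once, so adaptive streams cost essentially no extra memory. It is not time-efficient. The main tool is a sharp inequality for the singular values of an exponential kernel matrix under arbitrary row and column scalings. It implies that random keys on a sphere are the hardest input in every regime.
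\end{abstract}

\section{Introduction}

A transformer produces each token by comparing a query with the keys of all earlier tokens. For keys $K=(k_1,\dots,k_n)$, values $V=(v_1,\dots,v_n)$ and a query $q$, all in $\R^d$, an attention head returns
\[
\Attn(K,q,V)=\sum_i s_i(q)\,v_i,\qquad s_i(q)=\frac{e^{\ip{k_i}{q}}}{Z(q)},\qquad Z(q)=\sum_i e^{\ip{k_i}{q}}.
\]
KV cache compression asks how little one can remember about $(K,V)$ while still approximating this vector. Haris and Onak~\cite{HO25} and Kochetkova et al.~\cite{KSH25} cast the question as a streaming problem. Estimating the normalizing constant $Z(q)$ is known as \emph{softmax kernel density estimation} (KDE). Throughout, keys and queries have norm at most $r$, and large $r$ means low temperature.

Chen et al.~\cite{CFI26a} combined the polynomial method, discrepancy and space partitioning to obtain two results in polylogarithmic dimension.
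\begin{itemize}
\item For $r=\log^{o(1)}n$, $d=\log^a n$ and $\eps=n^{-\Theta(1)}$, space $(1/\eps)^{1-1/a+o(1)}$ suffices. Their matching lower bound needs $a>2$.
\item For $r^2=\Omega(\log n)$, space $e^{r^2(1+o(1))}/\eps$ suffices. Their matching lower bound needs $d=(\log n)^{1+\Omega(1)}$. For attention it also needs $r^2<\frac12\log n$.
\end{itemize}
They left open the lower bound for attention with a peaked softmax, and the case of adaptively generated streams.

Other recent work studies coresets. Liberty, Andoni and Kleiner~\cite{LAK26} give coresets of size $\sqrt d\,e^{\rho+o(\rho)}/\eps$ that serve all queries, where $\rho$ plays the role of $r^2$. They prove an $\Omega(\sqrt d\,e^\rho/\eps)$ lower bound when $d$ is large and $\eps$ is not too small in terms of $\rho$. Cohen~\cite{Coh26} achieves size $O(e^\rho\sqrt{d\log(1+\rho)}/\eps)$ in polynomial time, with the key radius measured from the mean key. A sequel to~\cite{CFI26a} treats restricted cosine similarities for constant $\eps$ and $d=\omega(\log n)$~\cite{CFI26b}. Sui, Zhang and Tang~\cite{SZT26} study the approximate rank of attention, and Haverbeck et al.~\cite{HAP26} study the compression error averaged over a query distribution. To our knowledge, no matching space bounds were known in the natural case where $d$, $r^2$ and $\log(1/\eps)$ are all proportional to $\log n$.

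\subsection{Our results}\label{sec:results}

Define
\begin{equation}\label{eq:S}
\Lambda(t)=\exp\Big(-\int_0^t\arcsinh\frac{s+d/2}{r^2}\,ds\Big),\qquad
S(d,r,\eps)=\max_{t\in\mathbb Z_{\ge0}}\binom{t+d-1}{t}\min\Big\{1,\frac{\Lambda(t)}{\eps}\Big\}.
\end{equation}
Put $L=d+\ln(n(2+r)/\eps)$, and let $\tilde O$ and $\tilde\Theta$ hide a fixed power of $L$. In the setting of~\cite{CFI26a}, $L$ is polylogarithmic in $n$. We prove that both softmax KDE and attention have space complexity
\[
\tilde\Theta\big(\min\{n,\,S(d,r,\eps)\}\big)\qquad\text{for all } n,d\ge1,\ r>0,\ 0<\eps\le\tfrac12 .
\]
Here are some special cases, all with $d$ at most polylogarithmic in $n$ and $\eps\ge n^{-100}$. They are derived in Appendix~\ref{app}.

\paragraph{Scaling with $\eps$.} Let $d=(\log n)^{a+o(1)}$, $r^2=(\log n)^{b+o(1)}$ and $\eps=n^{-\Theta(1)}$, where $a>1$ and $0\le b<1$. Then
\[
S=(1/\eps)^{\frac{a-1}{a-b}+o(1)}.
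\]
The case $b=0$ extends the first lower bound of~\cite{CFI26a} to all $a>1$. The cases $b>0$ cover the temperatures between their two regimes.

\paragraph{Scaling with $r$.} Let $d=\omega(\log n)$ and $r^2=\Omega(\log n)$. Then the complexity is $\tilde\Theta(\min\{n,e^{r^2-\Gamma}/\eps\})$, where
\[
\Gamma=\frac d2\Big(\sqrt{1+4r^4/d^2}-1-\ln\frac{1+\sqrt{1+4r^4/d^2}}2\Big)\le\frac{r^4}{2d}.
\]
This identifies the $o(1)$ term in the second result of~\cite{CFI26a}. It holds for attention with no upper bound on $r$.

\paragraph{Logarithmic and constant dimension.} When $d$, $r^2$ and $\log(1/\eps)$ are proportional to $\log n$, we obtain the exact exponent of $n$. For instance, at $d=r^2=\ln n$ the complexity is $\tilde\Theta(\min\{n,n^{0.622\ldots}/\eps\})$, while a bound of the form $e^{r^2}/\eps$ gives no compression. For constant $d$ the complexity is $\tilde\Theta(\min\{n,(1+r)^{d-1}\})$.

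\medskip
Our results concern space only. The algorithms of~\cite{CFI26a,Coh26} run in polynomial time, whereas ours uses exhaustive search. We also do not optimize the power of $d$, which~\cite{LAK26,Coh26} do for coresets in their regime.

\section{Technical Overview}

Let $\B_r$ be the Euclidean ball of radius $r$ about the origin. Input coordinates are fixed-point numbers with $L^{O(1)}$ bits, at least $CL$ of them after the binary point, for a large constant $C$. The two problems are those of~\cite{KSH25,CFI26a}.

\begin{definition}[Streaming softmax KDE]
At most $n$ keys from $\B_r$ arrive one at a time. At any moment, given $q\in\B_r$, the algorithm must estimate $Z(q)$ for the current prefix to within $\eps Z(q)$.
\end{definition}

\begin{definition}[Streaming attention]
At most $n$ key-value pairs arrive, with keys in $\B_r$. At any moment, given $q\in\B_r$, the algorithm must return $\hat z$ such that $\|\hat z-\Attn(K,q,V)\|_2\le\eps\|s(q)\|_2\|V\|_F$ for the current prefix.
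\end{definition}

\begin{theorem}\label{th:kde}
Let $n,d\ge1$, $r>0$, $0<\eps\le\frac12$ and $S=S(d,r,\eps)$.
\begin{enumerate}
\item A deterministic algorithm solves streaming softmax KDE, for all queries simultaneously, in $\tilde O(\min\{n,S\})$ bits.
\item Any randomized algorithm that answers each fixed query with probability at least $2/3$ uses at least $c_0\min\{n,S\}/\log(2n)-1$ bits, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{remark}
Both parts also hold for attention (Theorem~\ref{th:attn}). A deterministic algorithm is correct on adaptive streams, so this answers the adaptivity question of~\cite{CFI26a} as far as space is concerned.
\end{remark}

\paragraph{Our techniques: upper bound.}
On the sphere of radius $r$, the kernel $e^{\ip kq}$ is diagonalized by spherical harmonics. There are about $\binom{t+d-1}{t}$ harmonics of degree at most $t$, and the ratio of the degree-$t$ eigenvalue to the top one is about $\Lambda(t)$. Thus $S$ measures how many directions of this kernel are visible at precision $\eps$. We must show that no other dataset has many more.

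The partitioning scheme of~\cite{CFI26a} reduces to pseudo-random data, but it loses a factor $e^{o(r^2)}$ and does not detect $\Gamma$. We compare spectra directly. Key weights, a query distribution and the softmax normalization all act on the kernel matrix by diagonal scaling, so we bound the singular values of \emph{every} diagonal scaling. Write $\|T\|$ for the operator norm, and $\|T\|_{(p)}^p=\sum_j\sigma_j(T)^p$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values.

\begin{theorem}\label{th:schatten}
Fix finitely many points $k_i,q_j\in\R^d$ and numbers $a_i,b_j>0$. For $\omega>0$ let
\[
T_\omega=\Big(a_ib_j\exp\big(\ip{k_i}{q_j}-\tfrac12(\|k_i\|^2+\|q_j\|^2)\cosh\omega\big)\Big)_{i,j}.
\]
If $0<p\le1$ and $\sinh\omega_0=\sinh\omega\,\tanh(p\omega/2)$, then
\[
\|T_\omega\|_{(p)}^p\le\frac{e^{pd\omega_0/2}}{(2\sinh(p\omega/2))^d}\,\|T_{\omega_0}\|^p .
\]
\end{theorem}

Equality holds for the corresponding integral operators on $L^2(\R^d)$ with $a=b=1$. This sharpness is essential, since a loss of $C^d$ would change the exponent when $d=\Theta(\log n)$. To prove the theorem, we write $T_\omega$ as a product of three pieces of the harmonic oscillator semigroup, and insert weights built from the top singular vectors of $T_{\omega_0}$. Hypercontractivity controls the two outer pieces. The middle piece is controlled by Davies' exponential weight method~\cite{Dav87}, applied to antisymmetric functions.

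A minimax argument, of a kind familiar from discrepancy theory~\cite{NTZ13}, then shows that all softmax vectors of a dataset lie near one subspace of dimension $\tilde O(S)$. Partial coloring turns this into a coreset, in the spirit of~\cite{PT20,KSH25}.

\paragraph{Our techniques: lower bound.}
As in~\cite{CFI26a}, Alice encodes a string by a subset of random keys and sends Bob some side information. In their protocol, Bob reads each bit from one query. In ours, he queries all the keys and inverts the kernel matrix on its large eigenvalues, which works in every dimension. For attention, Bob appends marked copies of his query to the stream, and the output reveals $Z(q)$. Exposing the normalizing constant by appending tokens is also the theme of He and Yu~\cite{HY26}.

\section{Open Problems}
\begin{itemize}
\item Running time: can space $\tilde O(S)$ be achieved with polynomial update time, even if success is required only for each fixed query?
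\item Very high dimension: what is the exact power of $d$? This matters once $d$ is polynomial in $n$.
\end{itemize}

\section{Preliminaries}

\subsection{The function $S$}
For real $t>0$ put
\[
N(t)=(1+d/t)^t(1+t/d)^d,\qquad \theta(t)=\ln(1+d/t),\qquad \omega(t)=\arcsinh\frac{t+d/2}{r^2},
\]
with $N(0)=1$ and $\omega(0)=\arcsinh\frac d{2r^2}$. Then $(\ln N)'=\theta$ and $(\ln\Lambda)'=-\omega$, and direct calculation gives
\begin{equation}\label{eq:closed}
\ln\Lambda(t)=r^2\big(\cosh\omega(t)-\cosh\omega(0)\big)+\tfrac d2\omega(0)-\big(t+\tfrac d2\big)\omega(t),\qquad
N(t)=\frac{e^{(t+d/2)\theta(t)}}{(2\sinh(\theta(t)/2))^d}.
\end{equation}
For $0<\eps<1$ we also use a continuous variant of $S$:
\[
S^+(d,r,\eps)=\sup_{t\ge0}N(t)\min\{1,\Lambda(t)/\eps\}.
\]
Clearly $S$ is nondecreasing in $r$, and $S(d,r,\eps/c)\le cS(d,r,\eps)$ for $c\ge1$. The next lemma is proved in Appendix~\ref{app}.

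\begin{lemma}\label{lem:S}
Define $t_*,t_\eps>0$ by $t_*(t_*+d)=dr^2$ and $\Lambda(t_\eps)=\eps$. Let $t^\circ=\max\{t_*,t_\eps\}$.
\begin{enumerate}
\item[(a)] The supremum $S^+$ is attained at $t^\circ$. Also $\theta(t^\circ)\le\omega(t^\circ)$, with equality if $t^\circ=t_*$.
\item[(b)] $S\le S^+\le\sqrt{8d}\,(t^\circ+d+1)\,S$, and $t^\circ=O\big((1+r)(d+\ln(1/\eps))\big)$.
\item[(c)] $S^+(d,cr,\eps)\le c^{2d}S^+(d,r,\eps)$ for $c\ge1$.
\end{enumerate}
\end{lemma}

\subsection{Gaussian semigroups}
Let $P_u$ denote convolution with $\mathcal N(0,uI_d)$. Let $\Ham=\frac12(-\Delta+\|x\|^2)$ on $L^2(\R^d)$, with eigenvalues $E_1\le E_2\le\cdots$ and ground state $g(x)=\pi^{-d/4}e^{-\|x\|^2/2}$. We have $\tr e^{-t\Ham}=(2\sinh(t/2))^{-d}$, and by Mehler's formula $e^{-t\Ham}$ has kernel
\[
h_t(x,z)=(2\pi\sinh t)^{-d/2}\exp\Big(\frac{2\ip xz-(\|x\|^2+\|z\|^2)\cosh t}{2\sinh t}\Big).
\]
Completing the square gives
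\begin{align}
\int h_t(x,z)f(z)g(z)\,dz&=e^{-td/2}g(x)\,\big(P_{(1-e^{-2t})/2}f\big)(e^{-t}x),\label{eq:gs}\\
\int h_t(x,z)^2f(z)\,dz&=(2\pi\sinh2t)^{-d/2}e^{-\|x\|^2\tanh t}\,\big(P_{(\tanh t)/2}f\big)(x/\cosh t).\label{eq:sq}
\end{align}

\begin{fact}[Hypercontractivity~\cite{Nel73}]\label{fact:nelson}
Let $u,v>0$ and $1<s\le s'$ satisfy $(s'-1)v\le(s-1)(u+v)$. Then $\big(P_v[(P_uf)^{s'}]\big)^{1/s'}\le\big(P_{u+v}[f^s]\big)^{1/s}$ pointwise, for all $f\ge0$.
\end{fact}

This is Nelson's theorem for two Gaussian vectors with correlation $\sqrt{v/(u+v)}$.

\subsection{Singular values and partial coloring}
We use three standard facts about compact operators~\cite{Sim05}.
\begin{itemize}
\item The norm of the $J$-th antisymmetric tensor power of $W$ is $\prod_{j\le J}\sigma_j(W)$.
\item If $\prod_{j\le J}\sigma_j(W)\le\prod_{j\le J}\sigma_j(W')$ for all $J$, then $\|W\|_{(p)}\le\|W'\|_{(p)}$ for all $p>0$.
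\item H\"older's inequality $\|UW\|_{(p)}\le\|U\|_{(p_1)}\|W\|_{(p_2)}$ holds for all positive exponents with $1/p=1/p_1+1/p_2$.
\end{itemize}

\begin{fact}[Lovett and Meka~\cite{LM15}]\label{fact:lm}
Let $y_j\in\R^m$ and $c_j\ge0$ satisfy $\sum_je^{-c_j^2/16}\le m/16$. Then some $x\in[-1,1]^m$ has at least $m/2$ coordinates in $\{\pm1\}$ and satisfies $|\ip x{y_j}|\le c_j\|y_j\|_2$ for all $j$.
\end{fact}

Their statement has coordinates within an arbitrary $\delta>0$ of $\pm1$, and this version follows by compactness.

\subsection{Spherical harmonics}
Let $d\ge2$. Let $Y_{l,a}$ be an orthonormal basis of spherical harmonics for the uniform probability measure on the sphere of radius $r$, where $l$ is the degree. By the Funk--Hecke formula~\cite{AH12}, on this sphere
\[
e^{\ip kq}=\sum_{l\ge0}\lambda_l\sum_aY_{l,a}(k)Y_{l,a}(q),\qquad
\lambda_0=\E_k\,e^{\ip kq},\qquad
\frac{\lambda_l}{\lambda_0}=\frac{I_{l+d/2-1}(r^2)}{I_{d/2-1}(r^2)},
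\]
where $I_\nu$ is the modified Bessel function. The number $D_t$ of basis functions of degree at most $t$ satisfies $D_t\ge\binom{t+d-1}t$. Moreover $\sum_{l\le t}\sum_aY_{l,a}(k)^2=D_t$ for every $k$ on the sphere. For $\nu\ge0$ and $x>0$, Amos~\cite{Amo74} proved
\[
\frac{x}{\nu+1+\sqrt{(\nu+1)^2+x^2}}\le\frac{I_{\nu+1}(x)}{I_\nu(x)}\le1 .
\]
Thus $e^{-\omega(l)}\le\lambda_{l+1}/\lambda_l\le1$. Since $\omega$ is increasing,
\begin{equation}\label{eq:amos}
\lambda_0\ge\lambda_1\ge\dots\ge\lambda_t\ge\Lambda(t)\lambda_0 .
\end{equation}

\section{Proof of Theorem~\ref{th:schatten}}

We first treat the middle factor of the factorization.

\begin{lemma}\label{lem:davies}
Let $\delta>0$. Let $\chi_s(z)$ be smooth on $[0,\delta]\times\R^d$, with $\partial_s\chi$ and $\nabla\chi$ bounded and $\partial_s\chi+\frac12\|\nabla\chi\|^2\le0$. Then $W=e^{\chi_\delta}e^{-\delta\Ham}e^{-\chi_0}$ satisfies $\|W\|_{(p)}\le\|e^{-\delta\Ham}\|_{(p)}$ for all $p>0$.
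\end{lemma}

\begin{proof}
The kernel of $W$ has Gaussian decay, so $W$ is compact. Fix $J\ge1$. On $(\R^d)^J$, let $\Ham_J$ be the sum of $J$ copies of $\Ham$, and let $X_s(z_1,\dots,z_J)=\sum_i\chi_s(z_i)$. For an antisymmetric $f_0\in C_c^\infty$ put
\[
f_s=e^{X_s}e^{-s\Ham_J}e^{-X_0}f_0 .
\]
Then $f_s$ is antisymmetric and $f_\delta=W^{\otimes J}f_0$. By Mehler's formula, $e^{-s\Ham_J}e^{-X_0}f_0$ and its derivatives have Gaussian decay, so we may differentiate under the integral and integrate by parts. The identity $\nabla(e^Xf)\cdot\nabla(e^{-X}f)=\|\nabla f\|^2-\|\nabla X\|^2f^2$ gives
\[
\frac12\frac d{ds}\|f_s\|^2=\int\Big(\partial_sX_s+\frac12\|\nabla X_s\|^2\Big)f_s^2-\ip{f_s}{\Ham_Jf_s}\le-(E_1+\dots+E_J)\|f_s\|^2 .
\]
Here we used that $E_1+\dots+E_J$ is the least eigenvalue of $\Ham_J$ on antisymmetric functions. Hence $\prod_{j\le J}\sigma_j(W)\le\prod_{j\le J}e^{-\delta E_j}$ for every $J$, and the lemma follows.
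\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:schatten}]
By continuity we may assume $p<1$. Put $\tau=p\omega/2$ and $\delta=\omega-2\tau>0$, so that $\sinh\omega_0=\sinh\omega\tanh\tau$. Rescale the points by setting
\[
x_i=\sqrt{\sinh\omega}\,k_i,\quad x'_j=\sqrt{\sinh\omega}\,q_j,\quad \xi_i=\sqrt{\tanh\tau}\,x_i,\quad \xi'_j=\sqrt{\tanh\tau}\,x'_j .
\]
Let $M=(a_ih_\omega(x_i,x'_j)b_j)$ and $M_0=(a_ih_{\omega_0}(\xi_i,\xi'_j)b_j)$. Then $T_\omega=(2\pi\sinh\omega)^{d/2}M$ and $T_{\omega_0}=(2\pi\sinh\omega_0)^{d/2}M_0$. Scale the $a_i$ so that $\|M_0\|=1$.

\paragraph{Step 1: a potential.} By the Perron--Frobenius theorem there are positive vectors $f,f'$ with $M_0f'=f$ and $M_0^{\mathsf T}f=f'$. Define
\[
\Phi(z)=\sum_ia_if_i\,h_{\omega_0/2}(\xi_i,z),\qquad
\Psi(z)=\sum_jb_jf'_j\,h_{\omega_0/2}(\xi'_j,z),\qquad
\phi=\tfrac12\ln(\Psi/\Phi).
\]
The quadratic terms in $z$ cancel, so $\phi$ is smooth with bounded gradient. The semigroup law gives $a_i\int h_{\omega_0/2}(\xi_i,\cdot)\Psi=f_i$. By Cauchy--Schwarz,
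\[
\sum_ia_i^2\Big(\int h_{\omega_0/2}(\xi_i,\cdot)\,e^\phi g\Big)^2
\le\sum_ia_if_i\int h_{\omega_0/2}(\xi_i,\cdot)\frac{g^2}{\Phi}=\int g^2=1 .
\]
Set $\kappa=e^{-\omega_0/2}\sqrt{\sinh\tau\cosh\tau}$, $F(z)=\phi(\kappa z)$ and $w=(e^{\omega_0}-1)/\sinh2\tau$. Then $e^{-\omega_0/2}\xi_i=\kappa x_i/\cosh\tau$ and $(1-e^{-\omega_0})/2=\kappa^2w$. So \eqref{eq:gs} turns the last inequality into
\begin{equation}\label{eq:step1}
\sum_ia_i^2\,e^{-\|x_i\|^2\tanh\tau}\,\big[(P_we^F)(x_i/\cosh\tau)\big]^2\le\pi^{d/2}e^{d\omega_0/2}.
\end{equation}
By symmetry, the same holds with $(b_j,x'_j,-F)$ in place of $(a_i,x_i,F)$.

\paragraph{Step 2: the factorization.} Let $v=\frac12\tanh\tau$ and $u=w-v$. We have
\[
e^{\omega_0}-1\ge\sinh\omega_0=\tanh\tau\,\sinh(2\tau+\delta)\ge\tanh\tau\,(\sinh2\tau+\delta\cosh2\tau).
\]
Since $\tanh\tau\coth2\tau=\frac12(1+\tanh^2\tau)\ge\frac12$, this gives $w\ge2v+\delta/2$, that is,
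\begin{equation}\label{eq:room}
u\ge v+\delta/2 .
\end{equation}
In particular $\mu=\delta/(2u)$ lies in $(0,1)$. For real $\alpha\ne0$ let $\psi_\alpha=\frac1\alpha\ln P_ue^{\alpha F}$, and let $\psi_0=P_uF$. Define
\[
U(i,z)=a_i\,h_\tau(x_i,z)\,e^{\psi_\mu(z)},\qquad
W=e^{-\psi_\mu}e^{-\delta\Ham}e^{\psi_{-\mu}},\qquad
U'(z,j)=e^{-\psi_{-\mu}(z)}\,h_\tau(z,x'_j)\,b_j .
\]
The weights cancel and $2\tau+\delta=\omega$, so $M=UWU'$.

\paragraph{Step 3: the outer factors.} Apply Fact~\ref{fact:nelson} to $e^{\mu F}$ with $s=1/\mu$ and $s'=2/\mu$. Its hypothesis reads $(2-\mu)v\le(1-\mu)(u+v)$, which is exactly \eqref{eq:room}. The conclusion is $P_ve^{2\psi_\mu}\le(P_we^F)^2$. By \eqref{eq:sq} and \eqref{eq:step1},
\[
\|U\|_{(2)}^2\le(2\sinh2\tau)^{-d/2}e^{d\omega_0/2}.
\]
Since $-\psi_{-\mu}=\frac1\mu\ln P_ue^{-\mu F}$, the same bound holds for $\|U'\|_{(2)}^2$.

\paragraph{Step 4: the middle factor.} As $F$ is smooth and Lipschitz, $\psi_\alpha(z)$ is smooth in $(\alpha,z)$, and its first derivatives are bounded for $|\alpha|\le1$. Fix $z$ and $\alpha\ne0$. Let $\gamma=\mathcal N(z,uI)$, and let $\nu$ be the probability measure proportional to $e^{\alpha F}\gamma$. Differentiating gives
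\[
\partial_\alpha\psi_\alpha(z)=\frac{\mathrm{KL}(\nu\,\|\,\gamma)}{\alpha^2},\qquad
\nabla\psi_\alpha(z)=\frac{\E_{Y\sim\nu}Y-z}{\alpha u}.
\]
The Gibbs variational principle, applied to linear functions, gives $\mathrm{KL}(\nu\|\gamma)\ge\|\E_\nu Y-z\|^2/(2u)$. Therefore
\[
\partial_\alpha\psi_\alpha\ge\tfrac u2\|\nabla\psi_\alpha\|^2,
\]
and by continuity this holds at $\alpha=0$ too. (This is the reverse logarithmic Sobolev inequality~\cite{BGL14}.) So Lemma~\ref{lem:davies} applies to $\chi_s=-\psi_{s/u-\mu}$, which has $\chi_0=-\psi_{-\mu}$ and $\chi_\delta=-\psi_\mu$. Take $p'=p/(1-p)$, so that $p'\delta=2\tau$. Then
\[
\|W\|_{(p')}\le\big(\tr e^{-2\tau\Ham}\big)^{1/p'}=(2\sinh\tau)^{-d(1-p)/p}.
\]

\paragraph{Step 5: conclusion.} Since $1/p=1/2+1/p'+1/2$, H\"older's inequality gives
\[
\frac{\|T_\omega\|_{(p)}}{\|T_{\omega_0}\|}=(\coth\tau)^{d/2}\|M\|_{(p)}
\le\Big(\frac{\coth\tau}{2\sinh2\tau}\Big)^{d/2}e^{d\omega_0/2}(2\sinh\tau)^{-d(1-p)/p}.
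\]
As $\coth\tau/(2\sinh2\tau)=(2\sinh\tau)^{-2}$, the right side equals $e^{d\omega_0/2}(2\sinh\tau)^{-d/p}$.
\end{proof}

\begin{corollary}\label{cor:count}
Let the $k_i$ lie in a ball of radius $r_1$ and the $q_j$ in a ball of radius $r_2$, where $r_1r_2\le r^2$. Let $T=(a_ie^{\ip{k_i}{q_j}}b_j)$ with $a_i,b_j>0$, and let $\beta\ge\|T\|$. Then
\[
\sum_j\min\Big\{1,\frac{\sigma_j(T)}{\eps\beta}\Big\}\le S^+(d,r,\eps).
\]
\end{corollary}

\begin{proof}
Translating the keys or the queries only changes $a$ and $b$. The substitution $(k,q)\mapsto(ck,q/c)$ changes nothing. So we may assume that all points lie in $\B_r$.

Take $t=t^\circ$, $\omega=\omega(t)$, $\omega_0=\omega(0)$ and $p=\theta(t)/\omega(t)$. Then $p\le1$ by Lemma~\ref{lem:S}(a). Also $\tanh(p\omega/2)=d/(2t+d)$, so $\sinh\omega\tanh(p\omega/2)=\sinh\omega_0$.

Choose the scalings in Theorem~\ref{th:schatten} so that $T_\omega=T$. Then $\|T_{\omega_0}\|\le e^{r^2(\cosh\omega-\cosh\omega_0)}\beta$. The theorem and \eqref{eq:closed} give $\|T\|_{(p)}^p\le N(t)\Lambda(t)^p\beta^p$. Since $\min\{1,x\}\le x^p$, the sum is at most $N(t)(\Lambda(t)/\eps)^p$. Either $\Lambda(t)=\eps$, or $\Lambda(t)<\eps$ and $p=1$. In both cases this bound equals $S^+$.
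\end{proof}

\section{Proof of Theorem~\ref{th:kde}}

\subsection{Upper Bound}

In this subsection the keys $k_1,\dots,k_m$ carry weights $w_i>0$. We write $Z(q)=\sum_iw_ie^{\ip{k_i}q}$ and $s_i(q)=w_ie^{\ip{k_i}q}/Z(q)$.

\subsubsection{Softmax vectors lie near a subspace}

\begin{lemma}\label{lem:width}
Let the keys lie in a ball of radius $r_1$, and let $r_1r_2\le r^2$. There is a symmetric matrix $0\preceq X\preceq I$ with $\tr X\le2S^+(d,r,\eps)$ such that $\|(I-X)^{1/2}s(q)\|_2\le\eps$ for all $q\in\B_{r_2}$.
\end{lemma}

\begin{proof}
Let $J=S^+(d,r,\eps)$. The matrices $0\preceq X\preceq I$ with $\tr X\le2J$ form a compact convex set. By the minimax theorem, it suffices to find, for each finitely supported distribution $\nu$ on $\B_{r_2}$, one such $X$ with $\E_\nu\,s^{\mathsf T}(I-X)s\le\eps^2$.

Call a coordinate $i$ heavy if $\E_\nu s_i>1/J$. There are at most $J$ heavy coordinates. Let $T$ have entries $\sqrt{\nu(q)}\,s_i(q)$, for $q$ in the support of $\nu$ and $i$ not heavy. By Jensen's inequality,
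\[
\|Ty\|_2^2\le\sum_i(\E_\nu s_i)\,y_i^2\le\|y\|_2^2/J .
\]
Apply Corollary~\ref{cor:count} to $T^{\mathsf T}$ with $\beta=J^{-1/2}$. At most $J$ singular values exceed $\eps\beta$, and the squares of the others sum to at most $(\eps\beta)^2J=\eps^2$. Let $X$ be the projection onto the span of the heavy coordinates and of the right singular vectors whose singular values exceed $\eps\beta$.
\end{proof}

Given $0\preceq X\preceq I$, let $E(X)$ be the span of its eigenvectors with eigenvalue at least $1/2$. Then
\begin{equation}\label{eq:round}
\dim E(X)\le2\tr X,\qquad \dist(y,E(X))\le\sqrt2\,\|(I-X)^{1/2}y\|_2\quad\text{for all }y .
\end{equation}
By Lemma~\ref{lem:S}(b), the subspace given by Lemma~\ref{lem:width} has dimension $\tilde O((1+r)S)$. This is already enough when $r$ is polylogarithmic. The next proposition removes the factor $1+r$ when the weights have bounded spread. Its last step interpolates in the temperature, a device that Huang and Chen~\cite{HC26} use to compute attention quickly in fixed dimension.

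\begin{proposition}\label{prop:width}
Let the keys lie in $\B_r$. Put $\Omega=\sum_iw_i/\min_iw_i$ and $A=8+d+\ln(\Omega(2+r)/\eps)$. There is a subspace $E\subseteq\R^m$ of dimension at most $A^{O(1)}S(d,r,\eps)$ such that $\dist(s(q),E)\le\eps$ for all $q\in\B_r$.
\end{proposition}

\begin{proof}
Write $S=S(d,r,\eps)$ and $\eta=A^{-2}$. It suffices to achieve distance $O(A\eps)$, because dividing $\eps$ by $A^{O(1)}$ multiplies $S$ by at most $A^{O(1)}$. We may also split the queries into $A^{O(1)}$ classes and add the resulting subspaces. By Lemma~\ref{lem:S}(b,c),
\begin{equation}\label{eq:rho}
S^+\big(d,(1+O(1/d))\rho,\eps\big)\le A^{O(1)}(1+\rho)S\qquad\text{for }0<\rho\le r .
\end{equation}

\emph{Classes of queries.} The $2d$ cones $\mathcal C=\{q:\ip qe\ge\|q\|/\sqrt d\}$, with $e$ a signed coordinate vector, cover $\R^d$. Fix one of them. Translate all keys by $2\sqrt d\,re$, which does not change $s(q)$. Now $\|k_i\|\le3\sqrt d\,r$, and the function $h(q)=\max_i\ip{k_i}q$ satisfies $h(q)\ge r\|q\|$ on $\mathcal C$.

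Queries in $\mathcal C\cap\B_r$ with $h(q)\le1$ have norm at most $\min\{r,1/r\}$. They are handled by Lemma~\ref{lem:width}, \eqref{eq:round} and \eqref{eq:rho}. Every other query in $\mathcal C\cap\B_r$ has the form $\alpha^2q$, where $\alpha\in[1,1+\eta]$ and
\[
q\in Q_y=\{q\in\mathcal C\cap\B_r:h(q)=y\}
\]
for some level $y=(1+\eta)^{2i}\in[1,3\sqrt d\,r^2]$ with $i$ an integer. There are $A^{O(1)}$ such levels. Fix one.

\emph{Most values of $\alpha$ are cheap.} For $\alpha\in\mathcal I=[1-\eta,1+2\eta]$, let $D(\alpha)$ be the least dimension of a subspace within distance $5\eps$ of every $s(\alpha^2q)$ with $q\in Q_y$. Let $\zeta=\sqrt{8A/y}$. We claim that there is $J=A^{O(1)}\sqrt y\,S$ such that
\begin{equation}\label{eq:copies}
\sum_jD(\alpha_j)\le J\quad\text{whenever the points $\alpha_j\in\mathcal I$ are pairwise at least $\zeta$ apart.}
\end{equation}

To prove this, form a dataset with one block for each $j$, consisting of the keys $\alpha_jk_i$ with weights $w_ie^{-\alpha_j^2y/2}$. Query it at $\alpha_lq$, with $q\in Q_y$. Block $j$ has mass at most $(\sum_iw_i)e^{\alpha_j\alpha_ly-\alpha_j^2y/2}$, and block $l$ has mass at least $(\min_iw_i)e^{\alpha_l^2y/2}$. So the blocks $j\ne l$ receive softmax mass at most
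\[
\Omega\sum_{j\ne l}e^{-(\alpha_j-\alpha_l)^2y/2}\le2\Omega\sum_{i\ge1}e^{-4Ai^2}\le\eps .
\]
Hence the softmax vector is within $2\eps$ of the vector $s(\alpha_l^2q)$ placed in block $l$.

The new keys lie in a ball of radius $(1+6\eta\sqrt d)r$, and the queries have norm at most $(1+2\eta)\min\{r,y/r\}$. Take $X$ from Lemma~\ref{lem:width}. By \eqref{eq:rho} with $\rho=\min\{r,\sqrt y\}$, we have $\tr X\le A^{O(1)}\sqrt y\,S$. The diagonal blocks of $X$ satisfy $\|(I-X_{ll})^{1/2}s(\alpha_l^2q)\|_2\le3\eps$. Thus $D(\alpha_l)\le2\tr X_{ll}$ by \eqref{eq:round}, which proves \eqref{eq:copies}.

\emph{Choosing nodes.} Put $P=\lceil2A\rceil$ and $R=\lceil\eta/(2\zeta P)\rceil$. Call $\alpha\in\mathcal I$ bad if $D(\alpha)>J/R$. By \eqref{eq:copies}, the bad points are covered by at most $R-1$ intervals of length $2\zeta$. For $\tau\in[0,\eta]$, consider the $P$ Chebyshev nodes of the interval $[1-\tau,1+2\eta-\tau]$. This interval lies in $\mathcal I$ and contains $[1,1+\eta]$. Since $2\zeta P(R-1)<\eta$, for some $\tau$ none of the nodes $\alpha_1,\dots,\alpha_P$ is bad. Let $E$ be the sum of their subspaces. Then
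\[
\dim E\le PJ/R\le2\zeta P^2J/\eta=A^{O(1)}S .
\]

\emph{Interpolation.} For $q\in Q_y$ let $f(\alpha)=\big(w_ie^{\alpha^2(\ip{k_i}q-y)}\big)_i$. For real $\alpha$ we have $\|f(\alpha)\|_1\ge\min_iw_i$ and $s(\alpha^2q)=f(\alpha)/\|f(\alpha)\|_1$. On the complex disc $|\alpha-1|\le\frac12$ we have $\|f(\alpha)\|_1\le\sum_iw_i$. By Cauchy's estimates, the Taylor polynomial of $f$ of degree $P-1$ at $1$ has $\ell_1$ error at most $2^{1-P}\sum_iw_i\le\eps\min_iw_i$ on $\mathcal I$.

The Lebesgue constant of the Chebyshev nodes is $O(\log P)$. So for $\alpha\in[1,1+\eta]$ the Lagrange coefficients $c_j$ satisfy
\[
\sum_j|c_j|=O(A),\qquad\Big\|f(\alpha)-\sum_jc_jf(\alpha_j)\Big\|_1\le O(A\eps)\,\|f(\alpha)\|_1 .
\]
Finally, $\|f(\alpha_j)\|_1\le2\|f(\alpha)\|_1$. For $\alpha_j\ge\alpha$ this holds by monotonicity. Otherwise $1-4\eta\le\alpha_j^2/\alpha^2<1$, and H\"older's inequality bounds the ratio by $\Omega^{4\eta}\le2$. It follows that $\dist(s(\alpha^2q),E)=O(A\eps)$.
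\end{proof}

\subsubsection{From subspaces to streaming}

\begin{proposition}\label{prop:stream}
Suppose keys from $\B_r$ arrive with positive fixed-point weights of $L^{O(1)}$ bits. A deterministic algorithm using $\tilde O(\min\{n,S\})$ bits maintains a reweighted subset of the keys whose kernel sum is $(1\pm\eps)Z(q)$ for all $q\in\B_r$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a power of two of order $\eps/(CL^2)$, for a large constant $C$. Every weight below is an input weight multiplied by $O(\log n)$ factors from $\gamma\mathbb Z\cap[\gamma,2]$. So each weight has $L^{O(1)}$ bits, and $\ln\Omega=L^{O(1)}$. Proposition~\ref{prop:width}, applied with error $\gamma$, therefore gives subspaces of dimension at most $b/32$, for a fixed integer $b=\tilde O(S)$.

\emph{Reduction step.} Take a weighted set of $m>b$ keys, and its subspace $E$. Let $\mathcal Q$ be the set of points of $\B_r$ in the grid of mesh $\gamma/(r\sqrt d)$, so that $\ln|\mathcal Q|=O(L^2)$. Apply Fact~\ref{fact:lm} to two families of vectors:
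\begin{itemize}
\item a basis of $E$, with thresholds $0$;
\item the projections of $s(q)$ onto $E^\perp$ for $q\in\mathcal Q$, with thresholds $4\sqrt{\ln(32|\mathcal Q|)}=O(L)$.
\end{itemize}
We obtain $x\in[-1,1]^m$ with $|\ip x{s(q)}|=O(L\gamma)$ on $\mathcal Q$. After possibly negating $x$, at least $m/4$ of its coordinates equal $-1$. Rounding $x$ to $\gamma\mathbb Z^m$ preserves both properties, since $\|s(q)\|_1=1$. The algorithm finds such a grid vector by enumerating all candidates and all $q\in\mathcal Q$, evaluating $\ip x{s(q)}$ to accuracy $\gamma$. This takes $\tilde O(m)$ bits of working space.

Now replace $w_i$ by $(1+x_i)w_i$ and drop the keys of weight zero. At most $3m/4$ keys remain. On $\mathcal Q$, the kernel sum is multiplied by $1+\ip x{s(q)}=1\pm O(L\gamma)$. Rounding any $q\in\B_r$ toward zero to a point of $\mathcal Q$ changes each kernel value by a factor $e^{\pm\gamma}$. So the relative error is $O(L\gamma)$ on all of $\B_r$.

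\emph{Merge-and-Reduce.} Following~\cite{BS80}, cut the stream into blocks of $b$ keys, and keep at most one set of at most $b$ keys on each level. When a level receives a second set, merge the two, apply the reduction step until at most $b$ keys remain, and pass the result up. At most three reductions are needed. Relative errors are preserved under unions, so the total error is $O(L\gamma\log(2n))\le\eps$. At most $\min\{n,O(b\log(2n))\}$ keys are stored.
\end{proof}

\subsection{Lower Bound}\label{sec:lb}

Rounding keys and queries toward zero to the input precision changes each inner product by at most $\eps/500$. An algorithm for rounded inputs thus gives one for real inputs with error $1.1\eps$. The same is true for attention, since $\sum_is_i\|v_i\|_2\le\|s\|_2\|V\|_F$. We may therefore work with real inputs and assume $\eps\le0.6$.

Let $m=\lfloor c\min\{n,S\}\rfloor$, for a small absolute constant $c$. We may assume that $m$ exceeds a large constant, as otherwise the bound is vacuous for small enough $c_0$. In particular $d\ge2$, because $S=1$ when $d=1$. Let $t$ attain the maximum in \eqref{eq:S}, and put $D=D_t$. By \eqref{eq:amos},
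\begin{equation}\label{eq:m}
m\le cD,\qquad \eps m\lambda_0\le cD\lambda_t .
\end{equation}

\begin{lemma}\label{lem:instance}
There are points $k_1,\dots,k_m$ of norm $r$ whose kernel matrix $G=(e^{\ip{k_i}{k_j}})$ has two properties.
\begin{enumerate}
\item[(i)] $\sum_{j\ne i}G_{ij}\le12m\lambda_0$ for every $i$.
\item[(ii)] All but at most $48cm$ eigenvalues of $G$ are at least $\lambda_tD/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $2m$ independent uniform points from the sphere, and set $G'_{ij}=\sum_{l\le t}\sum_aY_{l,a}(k_i)Y_{l,a}(k_j)$. Then $G\succeq\lambda_tG'$ and $G'_{ii}=D$. For $i\ne j$ we have $\E G_{ij}=\lambda_0$ and $\E(G'_{ij})^2=D$. By Markov's inequality, some outcome satisfies both
\[
\sum_{i\ne j}G_{ij}\le12m^2\lambda_0\qquad\text{and}\qquad\|G'/D-I\|_F^2\le12m^2/D .
\]
At least $m$ rows then have off-diagonal sum at most $12m\lambda_0$. Keep $m$ such points. The Frobenius bound passes to the principal submatrix, so at most $48m^2/D\le48cm$ eigenvalues of $G'/D$ lie below $1/2$.
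\end{proof}

\paragraph{The reduction.} Alice holds a uniformly random $x\in\{0,1\}^m$. She feeds keys to the algorithm and sends its state to Bob. There are two cases.
\begin{itemize}
\item \emph{Sparse case:} $m\lambda_0\le e^{r^2}/3000$. Alice inserts $24$ copies of each $k_i$ with $x_i=1$. By (i), $Z(k_i)\ge24e^{r^2}$ if $x_i=1$, and $Z(k_i)\le e^{r^2}/10$ otherwise.
\item \emph{Dense case:} $m\lambda_0>e^{r^2}/3000$. Alice inserts one copy of each such $k_i$. By (i), $Z(k_i)=(Gx)_i\le\bar Z$, where $\bar Z=3012m\lambda_0>e^{r^2}$.
\end{itemize}

\begin{lemma}\label{lem:decode}
Suppose that from a state of $B$ bits Bob can, for each $i$ and with probability at least $2/3$, find $x_i$ in the sparse case, or estimate $(Gx)_i$ to within $8\eps\bar Z$ in the dense case. Then $B=\Omega(m/\log m)$.
\end{lemma}

\begin{proof}
Alice sends $O(\log m)$ independent states and Bob takes medians. With probability at least $1/2$, he then succeeds for all $i$ at once. In the sparse case he learns $x$.

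In the dense case he obtains $y$ with $\|y-Gx\|_2\le8\eps\bar Z\sqrt m$. Let $\Pi$ project onto the eigenvectors of $G$ with eigenvalue at least $\lambda_tD/2$. Inverting $G$ on the range of $\Pi$, Bob finds $\Pi x$ with error at most
\[
\frac{16\eps\bar Z}{\lambda_tD}\sqrt m=O(c)\sqrt m\le\frac{\sqrt m}{20},
\]
by \eqref{eq:m}. The vector $(I-\Pi)x$ lies in a ball of radius $\sqrt m$ and dimension at most $48cm$. This ball has a $(\sqrt m/20)$-net of size at most $41^{48cm}$. Alice sends the nearest net point as side information, which costs at most $m/4$ bits. Bob now knows $x$ to within $\sqrt m/10$, and rounding leaves at most $m/25$ wrong bits.

In both cases, fix coins for which the protocol succeeds on at least half of all $x$. A Hamming ball of radius $m/25$ has at most $2^{m/4}$ points, so the message has at least $3m/4-1$ bits. Hence $O(B\log m)\ge m/2-1$.
\end{proof}

\subsection{Putting it together}

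\begin{proof}[Proof of Theorem~\ref{th:kde}]
Part 1 is Proposition~\ref{prop:stream} with unit weights. For part 2, Alice's stream has length at most $24m\le n$, and Bob queries $q=k_i$. Relative error $0.6$ distinguishes the two possibilities in the sparse case. In the dense case the error is at most $\eps\bar Z$. So Lemma~\ref{lem:decode} applies.
\end{proof}

\section{From Softmax KDE to Attention}

\begin{theorem}\label{th:attn}
Both parts of Theorem~\ref{th:kde} hold for streaming attention, over the same range of parameters.
\end{theorem}

\subsection{Upper bounds for Attention}
Run $2d+1$ copies of the algorithm of Proposition~\ref{prop:stream} with error $\eps/3$. One copy has unit weights and estimates $Z(q)$. For each coordinate $j$, two more copies use as weights the positive and the negative parts of the numbers $v_{ij}$, skipping zeros. Let $\hat z_j$ be the difference of these two estimates divided by the estimate of $Z(q)$. Each of the two quotients has relative error at most $\eps$, so
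\[
|\hat z_j-\Attn(K,q,V)_j|\le\eps\sum_is_i(q)\,|v_{ij}| .
\]
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:attn}
\|\hat z-\Attn(K,q,V)\|_2\le\eps\sum_is_i(q)\|v_i\|_2\le\eps\|s(q)\|_2\|V\|_F .
\end{equation}

\subsection{Lower bounds for Attention}
Alice inserts the keys of Section~\ref{sec:lb}, all with value $0$. To treat index $i$, Bob resumes the algorithm from her state, appends $u$ copies of $k_i$ with value $e_1$, and queries $q=k_i$. Write $Z$ for the kernel sum of Alice's keys at $k_i$. The first coordinate of the true output is
\[
a=\frac{ue^{r^2}}{Z+ue^{r^2}} .
\]
No key has kernel value above $e^{r^2}$, so $\|s(q)\|_2^2\le\max_js_j(q)=a/u$. Also $\|V\|_F^2=u$. Thus Bob obtains an estimate $\hat a$ with $|\hat a-a|\le\eps\sqrt a$.

In the sparse case he takes $u=1$. If $x_i=1$, then $a\le1/25$ and $\hat a\le0.16$. If $x_i=0$, then $a\ge10/11$ and $\hat a\ge0.3$. So he learns $x_i$.

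In the dense case he takes $u=\lceil\bar Z/e^{r^2}\rceil$, so that $ue^{r^2}\le2\bar Z$ and $a\in[\frac12,1]$. He clips $\hat a$ to this interval, on which $a\mapsto1/a$ is $4$-Lipschitz. Then $ue^{r^2}(1/\hat a-1)$ is within $8\eps\bar Z$ of $Z$.

\subsection{Putting it together}
\begin{proof}[Proof of Theorem~\ref{th:attn}]
The upper bound is \eqref{eq:attn}. For the lower bound, $\lambda_0\le e^{r^2}$ gives $u\le3012m$. So the stream has length at most $3013m\le n$, and Lemma~\ref{lem:decode} applies.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:attn} gives additive error $\eps$ when all $\|v_i\|_2\le1$. For $\eps\le1/3$ the lower bound proof also works under this additive guarantee. So the variant studied in~\cite{LAK26,Coh26} has the same space complexity.
\end{remark}

\appendix
\section{Evaluating $S$}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:S}]
(a) We have $\sinh\theta(t)=\frac{d(t+d/2)}{t(t+d)}$. So $\theta(t)\le\omega(t)$ exactly when $t\ge t_*$, with equality at $t_*$. Hence $N\Lambda$ increases up to $t_*$ and decreases afterwards. On $[0,t_\eps]$ the function to be maximized is $N$, which is increasing. Beyond $t_\eps$ it is $N\Lambda/\eps$.

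(b) The standard entropy estimates give $N(s)/\sqrt{8d}\le\binom{s+d}s\le N(s)$ for integers $s\ge0$. Thus $S\le S^+$. For $s=\lfloor t^\circ\rfloor$ we have $\Lambda(s)\ge\Lambda(t^\circ)$ and
\[
N(t^\circ)\le\sqrt{8d}\binom{s+1+d}{d}\le\sqrt{8d}\,(s+d+1)\binom{s+d-1}{s},
\]
which gives the second inequality. Next, $t_*\le r\sqrt d$. Finally, $\ln(1/\Lambda(t))\ge\frac t4\min\{1,t/(2r^2)\}$, so $t_\eps\le\max\{4\ln(1/\eps),\,r\sqrt{8\ln(1/\eps)}\}$.

(c) Since $t\theta(t)\le d$, we have $N(c^2t)\le c^{2d}N(t)$. Substituting $s\mapsto c^2s$ in \eqref{eq:S} and using $c^2\arcsinh x\ge\arcsinh(c^2x)$ shows that $\Lambda(c^2t)$ at radius $cr$ is at most $\Lambda(t)$ at radius $r$.
\end{proof}

We now derive the special cases in Section~\ref{sec:results}. At $t=t_*$ we have $\theta=\omega$, and hence $\cosh\omega=1+d/(2r^2)$. Substituting into \eqref{eq:closed} gives $N(t_*)\Lambda(t_*)=e^{r^2-\Gamma}$. Therefore
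\[
S^+=\begin{cases}e^{r^2-\Gamma}/\eps&\text{if }t_\eps\le t_*,\\ N(t_\eps)&\text{otherwise,}\end{cases}
\]
and $S=\tilde\Theta(S^+)$ whenever $r$ is at most polylogarithmic. The derivative of $\Gamma$ with respect to $r^2$ is $2r^2/(d+\sqrt{d^2+4r^4})$, which is at most $\min\{1,r^2/d\}$. So $\Gamma\le r^4/(2d)$, and $r^2-\Gamma$ increases with $r$.

\paragraph{Scaling with $\eps$.} For $t\le\log n$ we have $\omega(t)=(a-b+o(1))\ln\ln n$. Thus
\[
t_\eps=\frac{\ln(1/\eps)}{(a-b+o(1))\ln\ln n}>r^2\ge t_* ,
\]
and $\ln N(t_\eps)=t_\eps\ln(d/t_\eps)+O(t_\eps)=(a-1+o(1))\,t_\eps\ln\ln n$.

\paragraph{Scaling with $r$.} If $r^2\le2\ln n$, then $t_*\sim r^2$. So $\ln(1/\Lambda(t_*))\ge t_*\arcsinh\frac d{2r^2}$, which grows faster than $\log n$. Hence $t_\eps\le t_*$. At $r^2=2\ln n$, both $S$ and $e^{r^2-\Gamma}$ exceed $n$, and both are monotone in $r$.

\paragraph{Logarithmic dimension.} The formula for $S^+$ makes sense for real $d$. Its logarithm is homogeneous of degree one in $(d,r^2,\ln(1/\eps))$. So if these equal $(\alpha,\beta,\gamma)\ln n$, the complexity is $\tilde\Theta(n^{\min\{1,\,\ln S^+(\alpha,\sqrt\beta,e^{-\gamma})\}})$. For $d=r^2=\ln n$ we get $e^{r^2-\Gamma}=n^{0.622\ldots}$ and $\Lambda(t_*)=n^{-0.453\ldots}$. Thus $e^{r^2-\Gamma}/\eps$ reaches $n$ before the second case begins.

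\paragraph{Constant dimension.} For $r\ge1$ we have $\Lambda(\lfloor r\rfloor)\ge e^{-(d+1)/2}$, so $S=\Omega((1+r)^{d-1})$. In the other direction, the terms of \eqref{eq:S} with $t\le t^\circ$ are at most $(1+t^\circ)^{d-1}$. The terms with $t>t^\circ$ are at most $\frac d{t+d}S^+=O((1+t^\circ)^{d-1})$. Lemma~\ref{lem:S}(b) then gives $S=\tilde O((1+r)^{d-1})$.

\end{document}
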